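# Gordon's Inequality and Benign Overfitting without Gaussianity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp uniform bounds for interpolating predictors, including those used for regression with correlated noise, come from Gordon's comparison inequality and have required Gaussian covariates. We prove such bounds when the squared one-dimensional marginals of the covariates are only uniformly integrable. The coordinates may be dependent and heavy-tailed, and the response may depend on them in any way. When the dimension is at most proportional to the sample size, the bound holds for every nonnegative loss and every bounded parameter set, convex or not. Its leading constant is one, and its complexity term is a reweighted Gaussian width. For the Euclidean norm the dimension is unrestricted. This proves the conjecture of Zhou, Sutherland and Srebro for this class of distributions, and an example shows that the assumption cannot be dropped. As an application, we obtain benign overfitting under endogeneity for non-Gaussian data. The main tools are a central limit theorem along diffuse random directions and a recentering that makes near-optimal parameters diffuse.

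## 1. Introduction

Suppose that $n$ independent observations follow a linear model with endogenous covariates,

$$Y_i=\langle X_i,\theta_0\rangle+\xi_i,\qquad \mathbb E[X_i\xi_i]\ne0,$$

where $\theta_0\in\mathbb R^p$ is not sparse. Tsuda and Imaizumi (2023) showed that the minimum norm interpolator can be consistent in this model, with the error projected on instrumental variables. This extends the benign overfitting of Bartlett et al. (2020). Their argument rests on a uniform bound. With $L$ and $\hat L$ the population and empirical squared errors, and $\rho$ a high-probability bound on $\|X\|$, it reads

$$\sup_{\|\theta\|\le B,\ \hat L(\theta)=0}L(\theta)\le(1+o(1))\frac{B^2\rho^2}{n}.\tag{1}$$

The constant one is essential. At the norm of the interpolator the right side tends to the noise level, so a larger constant does not give consistency.

Zhou, Sutherland and Srebro (2020) conjectured that (1) holds broadly. The distribution-free bound of Srebro, Sridharan and Tewari (2010) loses a large constant and logarithmic factors. Koehler et al. (2021) proved (1) for Gaussian data by Gordon's inequality and left the non-Gaussian case open. Zhou et al. (2021, 2022, 2023) extended the Gaussian theory to positive training error and general losses, and posed the non-Gaussian problem again. Tsuda and Imaizumi also name Gaussianity as a limitation of their work.

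Existing universality theorems do not settle the question. They assume independent coordinates (Oymak and Tropp, 2018; Han and Shen, 2023), or that $\langle\theta,X\rangle$ is asymptotically normal for all relevant $\theta$, possibly within given clusters (Montanari and Saeed, 2022; Dandi et al., 2023). The latter already fails on the Euclidean ball for a vector of independent signs. For the squared loss on the sphere, Chafaï and Tikhomirov (2018) obtain the sharp constant under uniform integrability together with a tail condition on all orthogonal projections. Other non-Gaussian results describe a single estimator, either a minimum norm interpolator (Tsigler and Bartlett, 2023; Kur and Bizeul, 2026; Barzilai and Shamir, 2026; Adamczak et al., 2026) or a convex risk minimizer (Yaakoubi et al., 2026). Moreover, the Gaussian statements can be false for other laws with the same covariance (Shamir, 2022; Zhou et al., 2023).

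This study assumes only that the squared marginals are uniformly integrable, and obtains three results.

(i) For $p=O(n)$, the Moreau envelope bound of Zhou et al. (2022) holds asymptotically for arbitrary losses and bounded parameter sets. The Gaussian width is replaced by its maximum over reweightings of the covariate law (Theorem 1).

(ii) For the Euclidean norm, the bound holds in every dimension. In particular, (1) is true (Theorem 3 and Corollary 4).

(iii) Benign overfitting under endogeneity extends to non-Gaussian data (Theorem 6).

Technically, the obstacle is that the worst parameter may point in a direction where the data are far from Gaussian. We show that it can be split into a deterministic center and a diffuse remainder, which is exponentially unlikely to align with any fixed direction. Along a diffuse direction, the covariate behaves like a finite Gaussian mixture. Gordon's inequality then applies to that mixture.

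### 1.1. Notation

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$ for the Euclidean, Frobenius and operator norms, $\|v\|_A^2=v^\top Av$, and $A^+$ for the Moore–Penrose inverse. An independent copy of $X$ is $X'$. All objects may depend on $n$ unless called constant or fixed. A family of random variables $T$ is *uniformly integrable* if

$$\lim_{t\to\infty}\limsup_{n\to\infty}\sup_T\mathbb E[|T|\mathbf 1\{|T|>t\}]=0.$$

We write $A_n\le o_P(1)$ if $\mathbb P(A_n>\varepsilon)\to0$ for every $\varepsilon>0$, with outer probability where needed. We use symmetrization, contraction, Gaussian concentration and McDiarmid's inequality in their standard forms (Boucheron et al., 2013).

### 1.2. Paper Organization

Section 2 gives the setting. Section 3 treats general parameter sets, Section 4 the Euclidean norm, and Section 5 correlated noise. Section 6 outlines the proof and Section 7 concludes. Full proofs are in the appendix.

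## 2. Preliminary

### 2.1. Setting

Let $(X_i,Y_i)$, $i\le n$, be independent copies of $(X,Y)$. Here $X\in\mathbb R^p$ has second moment matrix $\Sigma=\mathbb E[XX^\top]$, and $Y$ takes values in any measurable space.

**Assumption 1 (Marginals).** The family $\{\langle v,X\rangle^2:\|v\|_\Sigma\le1\}$ is uniformly integrable.

This holds if $\mathbb E|\langle v,X\rangle|^q\le C\|v\|_\Sigma^q$ for constants $q>2$ and $C$. It covers log-concave vectors, four-wise independent signs, polynomial features of bounded degree in Gaussian inputs, and finite mixtures of these with fixed weights. It is preserved by linear maps, and by setting $X=0$ on an event of probability $o(1)$.

For a loss $\ell(z,y)\ge0$, define

$$L(\theta)=\mathbb E\,\ell(\langle\theta,X\rangle,Y),\qquad \hat L(\theta)=\frac1n\sum_{i=1}^n\ell(\langle\theta,X_i\rangle,Y_i).$$

For $\lambda>0$, the *Moreau envelope* and its risk are

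$$\ell_\lambda(z,y)=\inf_{t\in\mathbb R}\{\ell(t,y)+\lambda(t-z)^2\},\qquad L_\lambda(\theta)=\mathbb E\,\ell_\lambda(\langle\theta,X\rangle,Y).$$

**Assumption 2 (Loss).** The loss and its envelopes are measurable, and $\ell(0,Y)$ is uniformly integrable.

The loss need not be convex or continuous.

### 2.2. Measure for Complexity

**Definition 1 (Reweighted Gaussian width).** For $b\ge1$ and nonempty $\mathcal K\subset\mathbb R^p$, let

$$W_b(\mathcal K)=\sup_f\ \mathbb E\sup_{\theta\in\mathcal K}\langle\theta,G_f\rangle,\qquad G_f\sim N\big(0,\mathbb E[f(X)XX^\top]\big),$$

where $f$ ranges over functions with $0\le f\le b$ and $\mathbb Ef(X)=1$.

Thus $W_1(\mathcal K)$ is the usual Gaussian width of $\Sigma^{1/2}\mathcal K$. If $\|X\|\le\rho$ and $\mathcal K$ is the ball of radius $B$, then $W_b(\mathcal K)\le B\rho$ for all $b$. The definition is close in spirit to the worst-case Rademacher complexity suggested for this problem by Zhou et al. (2023).

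## 3. Error Analysis: General Parameter Set

### 3.1. Result 1: Uniform Bound for Arbitrary Losses

**Theorem 1 (General bound).** *Suppose Assumptions 1 and 2 hold, $p=O(n)$, and $\sup_{\theta\in\mathcal K}\|\theta\|_\Sigma=O(1)$. Let $b_n\to\infty$, however slowly. Then, for every fixed $\lambda>0$,*

$$\sup_{\theta\in\mathcal K}\big\{L_\lambda(\theta)-\hat L(\theta)\big\}\le\lambda\,\frac{W_{b_n}(\mathcal K)^2}{n}+o_P(1).$$

The result takes a simpler form when $\sqrt{\ell(\cdot,y)}$ is 1-Lipschitz. Examples are the squared loss, the squared hinge loss, and the phase retrieval loss $(|z|-y)^2$.

**Corollary 2 (Optimistic rate).** *In Theorem 1, suppose that $\sqrt{\ell(\cdot,y)}$ is 1-Lipschitz for all $y$. Then*

$$\sup_{\theta\in\mathcal K}\Big\{\sqrt{L(\theta)}-\sqrt{\hat L(\theta)}\Big\}\le\frac{W_{b_n}(\mathcal K)}{\sqrt n}+o_P(1).$$

For example, let $\Sigma=I$, let $\mathcal K$ be any subset of the unit sphere, and let $\mathbf X$ be the design matrix. With $\ell(z,y)=z^2$ we get

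$$\inf_{\theta\in\mathcal K}\|\mathbf X\theta\|\ge\sqrt n-W_{b_n}(\mathcal K)-o_P(\sqrt n).$$

This is the escape theorem of Gordon (1988), without Gaussianity or independent coordinates.

**Remark 1 (When reweighting has no effect).** Suppose $\Sigma=I$ and $\sup_{\|A\|_{\rm op}\le1}\mathbb E|X^\top AX-\operatorname{tr}A|=n\varepsilon_n$ with $\varepsilon_n\to0$. For $S=\mathbb E[f(X)XX^\top]$, the trace norm of $S-I$ is at most $bn\varepsilon_n$, and hence so is $\|S^{1/2}-I\|_F^2$. Therefore $W_{b_n}=W_1+o(\sqrt n)$ for slowly growing $b_n$. In this case the Gaussian bound holds unchanged, even if some marginals are far from Gaussian.

### 3.2. Example

**Example 1 (Reweighting is necessary and the constant is sharp).** Let $X$ be $0$ or $N(0,2I)$ with equal probability, and let $p/n\to a\in(0,1/2)$. Take the unit sphere for $\mathcal K$ and $\ell(z,y)=z^2$. About $n/2$ rows are nonzero, so by Bai and Yin (1993) the left side of Corollary 2 tends to $\sqrt{2a}$. On the other hand, $W_1/\sqrt n\to\sqrt a$, so the ordinary width gives a false bound. For $2\le b_n\le\log n$ we have $W_{b_n}/\sqrt n\to\sqrt{2a}$. Indeed, $f=2\cdot\mathbf 1\{X\ne0\}$ gives the lower bound, and $\mathbb E[f\|X\|^2]\le2p+O(b_n\sqrt p)$ gives the upper bound.

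## 4. Error Analysis: Euclidean Norm in Any Dimension

### 4.1. Result 2: Dimension-Free Bound

We now place no restriction on $p$ or on the spectrum of $\Sigma$. Let $P$ be a deterministic orthogonal projection with $p-\operatorname{rank}P=o(n)$. It plays the role of covariance splitting, and $P=I$ is allowed. Let $\rho\ge0$ be

$$\text{either deterministic with }\mathbb P(\|PX\|>\rho)\to0,\qquad\text{or }\ \rho=\max_{i\le n}\|PX_i\|.\tag{2}$$

**Theorem 3 (Euclidean bound).** *Under Assumptions 1 and 2, for all fixed $c,\lambda>0$,*

$$\sup_{\|\theta\|_\Sigma\le c}\Big\{L_\lambda(\theta)-\hat L(\theta)-\lambda\frac{\rho^2\|P\theta\|^2}{n}\Big\}\le o_P(1).$$

*If $\sqrt{\ell(\cdot,y)}$ is 1-Lipschitz, then $\sqrt{L(\theta)}\le\sqrt{\hat L(\theta)}+\rho\|P\theta\|/\sqrt n+o_P(1)$ uniformly on the same set.*

For the squared loss, homogeneity removes the constraint on $\theta$.

**Corollary 4 (Squared loss).** *Let $\ell(z,y)=(z-y)^2$, and suppose the vector $(X,Y)\in\mathbb R^{p+1}$ satisfies Assumption 1. Then, simultaneously for all $\theta\in\mathbb R^p$,*

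$$L(\theta)\le(1+o_P(1))\Big(\sqrt{\hat L(\theta)}+\frac{\rho\|P\theta\|}{\sqrt n}\Big)^2.$$

*In particular, (1) holds.*

No regression model is assumed here. With $P=I$ and the second choice in (2), the leading term is computable from the sample.

### 4.2. Example

**Example 2 (Assumption 1 cannot be dropped).** Fix $a\in(0,1]$ and let $Y=0$. With probability $a$, let $X$ be uniform on $\{\pm\sqrt p\,e_j:j\le p\}$. Otherwise let it be uniform on the sphere of radius $\sqrt p$. Then $\Sigma=I$ and $\rho=\sqrt p$.

Let $p/n\to\kappa>0$. By the coupon collector bound, with probability tending to one some coordinate $j$ is missed by all samples of the first kind. For the first such $j$, we have $L(e_j)=1$ and $\hat L(e_j)\to1-a$. The conclusion of Corollary 4 fails when $\sqrt{1-a}+\sqrt\kappa<1$. The case $a=1$ violates (1) itself. The case $a<1$ shows that a small-ball condition cannot replace Assumption 1 in Corollary 4.

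## 5. Application to Correlated Noise

We use the model of Tsuda and Imaizumi (2023):

$$Y=\langle X,\theta_0\rangle+\xi,\qquad X=\Pi_0Z+u,\qquad\mathbb E[\xi\mid Z]=0,\quad\mathbb E[u\mid Z]=0.$$

Put $\Xi_z=\Pi_0\mathbb E[ZZ^\top]\Pi_0^\top$, $\Sigma_u=\mathbb E[uu^\top]$, $\omega=\mathbb E[X\xi]$, $\sigma^2=\mathbb E\xi^2$ and $\tilde\sigma^2=\sigma^2-\|\omega\|^2_{\Sigma_u^+}$. The projected residual mean squared error (projected RMSE) of $\theta$ is $\|\theta-\theta_0\|_{\Xi_z}^2$. With $\theta_*=\theta_0+\Sigma_u^+\omega$, expanding the square gives

$$L(\theta)=\|\theta-\theta_0\|^2_{\Xi_z}+\|\theta-\theta_*\|^2_{\Sigma_u}+\tilde\sigma^2.\tag{3}$$

If $P$ projects onto the kernel of $\Sigma_u$, then $\|PX\|\le\|\Pi_0Z\|$. Corollary 4 and (3) therefore give a non-Gaussian form of their uniform bound.

**Corollary 5 (Projected-RMSE bound).** *Suppose $(X,Y)$ satisfies Assumption 1, $\operatorname{rank}\Sigma_u=o(n)$, and $\mathbb P(\|\Pi_0Z\|>\rho)\to0$. Then, simultaneously for all interpolators $\theta$,*

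$$\|\theta-\theta_0\|_{\Xi_z}^2\le(1+o_P(1))\frac{\rho^2\|\theta\|^2}{n}-\tilde\sigma^2.$$

Let $\hat\theta$ be the minimum norm interpolator, $T=\operatorname{tr}\Xi_z$, and $R(\Xi_z)=T^2/\operatorname{tr}(\Xi_z^2)$.

**Theorem 6 (Sufficient conditions).** *Suppose $(X,Y)$ satisfies Assumption 1, $\sigma=O(1)$, and*

$$\frac{\operatorname{rank}\Sigma_u}{n}\to0,\qquad\frac n{R(\Xi_z)}\to0,\qquad\|\theta_*\|^2\frac Tn\to0,\qquad\|\Sigma_u^+\omega\|_{\Xi_z}\to0.\tag{4}$$

*Suppose also that $\|\Pi_0Z\|^2/T\to1$ in probability and $T/\lambda_{\min}(\mathbf X\mathbf X^\top)=O_P(1)$. Then $\|\hat\theta-\theta_0\|^2_{\Xi_z}\to0$ in probability.*

**Remark 2 (Comparison with the Gaussian case).** For jointly Gaussian data, the last two conditions follow from (4). Condition (4) is implied by the hypotheses of both the orthogonal and the non-orthogonal consistency theorems of Tsuda and Imaizumi. Their condition on $\operatorname{tr}(\Sigma_u\Xi_z)$ is not needed. The condition on the Gram matrix is of the kind used by Tsigler and Bartlett (2023). Some such condition is required, since Assumption 1 permits repeated covariates with different responses.

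## 6. Proof Outline

### 6.1. Normalized Setting

Appendix E reduces Theorems 1 and 3 to the following situation, with a constant $c_0\ge1$:

> **(N)** $p\le c_0n$, $\|X\|^2\le c_0n$, $\Sigma\preceq I$, and $\langle X,X'\rangle^2/n$ is uniformly integrable. The set $\mathcal K$ lies in the unit ball. The loss takes values in $[0,1]$ and is $c_0$-Lipschitz in $z$.

The envelope $\ell_\lambda$ has the same range and Lipschitz bound. Since $W_b$ increases with $b$, we may take $b_n\le\log n$. We assume all this in the present section and in Appendices B–D.

### 6.2. Step (i): Central Limit Theorem along Diffuse Directions

Quadratic forms in $X$ need not concentrate, but they do within the cells of a small partition.

**Lemma 7 (Cells).** *There is a partition of $\mathbb R^p$ into cells of probability at least $1/b_n$ such that $S(X)=\mathbb E[XX^\top\mid\text{cell of }X]$ satisfies*

$$\sup_{\|A\|_F\le1}\mathbb E\big|X^\top AX-\operatorname{tr}(AS(X))\big|=o(\sqrt n).$$

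Given $(X,Y)$, draw $G\sim N(0,S(X))$. Note that $\mathbb E[GG^\top]=\Sigma$, $\|S(X)\|_{\rm op}\le b_n$ and $\operatorname{tr}S(X)\le c_0n$.

**Definition 2 (Diffuse vector).** A random vector $V\in\mathbb R^p$ is *diffuse* if $\|V\|$ is bounded by a constant and, for each $\eta>0$, there is $\delta>0$ such that for all large $n$,

$$\sup_{\|e\|\le1}\mathbb P(\langle V,e\rangle>\eta)\le e^{-\delta n}.$$

**Theorem 8 (Central limit theorem).** *Let $V$ be diffuse, and put $\varphi(x)=\mathbb E\,e^{\mathrm i\langle V,x\rangle}$. Then $\mathbb E|\varphi(X)-\varphi(G)|\to0$.*

For $V$ uniform on the sphere, this is the phenomenon found by Sudakov (1978) and Diaconis and Freedman (1984). Here $V$ needs neither symmetry nor a density. The proof conditions on a noisy Gaussian observation of $V$, a decomposition developed by Eldan (2020) and El Alaoui and Montanari (2022).

### 6.3. Step (ii): Replace the Data around Deterministic Centers

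Let $(X_i,Y_i,G_i)$ be independent copies of $(X,Y,G)$. For a center $m$, define

$$L_\lambda^m(w)=\mathbb E\,\ell_\lambda(\langle m,X\rangle+\langle w-m,G\rangle,Y),$$

$$a_i(w)=L_\lambda(w)-\ell(\langle w,X_i\rangle,Y_i),\qquad a_i^m(w)=L^m_\lambda(w)-\ell(\langle m,X_i\rangle+\langle w-m,G_i\rangle,Y_i).$$

Split $\{1,\dots,n\}$ into at most $N=\lceil\sqrt n\rceil$ consecutive blocks of length at most $N$. Call $m_1,\dots,m_n$ *admissible* if they are deterministic, lie in the unit ball, and are constant on each block. Let $\mathcal T\subset\mathcal K$ be finite with $\log|\mathcal T|=O(n)$.

**Proposition 9 (Replacement).** *For every fixed $\varepsilon>0$, there are admissible centers such that*

$$\mathbb E\max_{w\in\mathcal T}\sum_ia_i(w)\le\mathbb E\max_{w\in\mathcal T}\sum_ia_i^{m_i}(w)+\varepsilon n+o(n).$$

We replace one observation at a time inside a soft maximum, with a polynomial approximation as in Montanari and Saeed (2022). The new step is to subtract $\gamma n\|w-m\|^2$ and choose $m$ to maximize the expected soft maximum. This choice forces $w-m$ to be diffuse.

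### 6.4. Step (iii): Apply Gordon's Inequality

Observations in the same block and cell now share one center and one Gaussian law. There are few such groups, and we apply Gordon's inequality to each.

**Proposition 10 (Gaussian bound).** *For all admissible centers,*

$$\mathbb E\max_{w\in\mathcal T}\sum_ia_i^{m_i}(w)\le\lambda W_{b_n}(\mathcal K)^2+o(n).$$

## 7. Discussion and Conclusion

The sharp uniform bounds behind benign overfitting do not depend on Gaussianity. Uniform integrability of the squared marginals suffices, provided the width accounts for subpopulations with different covariances.

Three limitations remain. The proof gives no explicit rate, whereas the Gaussian theory is non-asymptotic. General parameter sets are treated only for $p=O(n)$. Finally, Theorem 6 gives sufficient conditions for consistency, and we do not claim that they are necessary.

## Appendix A. Organization of Appendix

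Appendices B, C and D prove the three steps of Section 6. Appendix E derives the results of Sections 3 and 4. Appendix F proves Theorem 6.

## Appendix B. Proof of the Central Limit Theorem

We use the weak regularity lemma of Frieze and Kannan (1999) in the following form. For every $\varepsilon>0$ there is $J$, depending only on $\varepsilon$, with this property. Every symmetric measurable kernel $h$ with values in $[0,1]$ admits a partition into at most $J$ cells, and a kernel $\bar h\in[0,1]$ constant on products of cells, such that

$$|\mathbb E[(h-\bar h)(X,X')a(X)a(X')]|\le\varepsilon\quad\text{whenever }|a|\le1.$$

**Proof of Lemma 7.** Let $k(x,x')=\langle x,x'\rangle^2/n$ and fix $\varepsilon\in(0,1)$. Choose $t\ge1$ with $\mathbb E(k-t)_+\le\varepsilon$ for large $n$. Apply the regularity lemma to $(k\wedge t)/t$ with accuracy $\varepsilon/t$, and let $J$ be the resulting bound on the number of cells.

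Merge every cell of probability below $\varepsilon/(tJ)$ into the most probable cell, and extend the values of $\bar h$ accordingly. This changes $t\bar h$ by at most $2\varepsilon$ in $L^1$. If $|a|\le1$ and $a$ has mean zero on every cell, then $\mathbb E[\bar h\,a(X)a(X')]=0$. Hence

$$\|\mathbb E[a(X)XX^\top]\|_F^2=n\,\mathbb E[k(X,X')a(X)a(X')]\le4\varepsilon n.$$

Given $A$, let $s$ be the sign of $X^\top AX-\operatorname{tr}(AS(X))$, and put $a=(s-\mathbb E[s\mid\text{cell}])/2$. Then

$$\mathbb E|X^\top AX-\operatorname{tr}(AS(X))|=2\mathbb E[a\,X^\top AX]\le4\sqrt{\varepsilon n}\,\|A\|_F.$$

For fixed $\varepsilon$, the lower bound on the cell probabilities does not depend on $n$. Letting $\varepsilon\to0$ slowly enough proves the lemma. ∎

**Proof of Theorem 8.** Let $\|V\|\le c$ and $B\sim N(0,I_p)$, with $V$, $B$ and $(X,G)$ independent. For $s>0$, put $U=\sqrt s\,V+B$. The law of $V$ given $U=u$ is its original law tilted by $\exp(\sqrt s\langle u,v\rangle-s\|v\|^2/2)$. Let $\mu(u)$ and $\Gamma(u)$ be its mean and covariance, so that $\nabla\mu=\sqrt s\,\Gamma$. We use two standard facts about the Gaussian channel (for the second, see Payaró and Palomar, 2009):

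$$I(V;U)\le\frac{sc^2}2,\qquad\frac{d}{ds}\mathbb E\|V-\mu(U)\|^2=-\mathbb E\|\Gamma(U)\|_F^2.\tag{5}$$

*Step (i): The conditional mean is small.* Fix $\eta>0$ and take $\delta$ from Definition 2. Put $\kappa=\eta\delta/c^3$, and let $s\in[\kappa n,2\kappa n]$. Let $e(u)$ be a unit vector with $\langle\mu(u),e(u)\rangle=\|\mu(u)\|$, and put $\pi(u)=\mathbb P(\langle V,e(u)\rangle>\eta\mid U=u)$.

Under the original law of $V$, this event has probability at most $e^{-\delta n}$. So the relative entropy of the conditional law with respect to the original law is at least $\pi(u)\delta n-\log2$. Averaging and using (5) gives $\mathbb E\pi(U)\le\kappa c^2/\delta+o(1)$. Since $\|\mu\|\le\eta+c\pi$, for large $n$ we have

$$\mathbb E\|\mu(U)\|\le3\eta.\tag{6}$$

*Step (ii): The conditional mean is nearly a polynomial.* By integrating the second identity in (5), choose $s\in[\kappa n,2\kappa n]$ with $s\,\mathbb E\|\Gamma(U)\|_F^2\le2c^2$. For fixed $V$, write $M(B)=\mu(\sqrt s\,V+B)$. Then $\|M\|\le c$ and $\mathbb E\|\nabla M\|_F^2\le2c^2$.

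Fix an integer $k$, and let $M_k$ be the part of degree at most $k$ in the Hermite expansion of $M$ in $B$. For a component of degree $l$, the squared $L^2$ norm of its $j$th derivative tensor is $l(l-1)\cdots(l-j+1)$ times its own. Hence

$$\mathbb E\|M-M_k\|^2\le\frac{2c^2}k,\qquad\mathbb E\|\nabla^jM_k\|_F^2\le k^jc^2.\tag{7}$$

*Step (iii): Two estimates.* Let $x$ denote either $X$ or $G$. For each integer $r\ge3$,

$$\mathbb E|\langle x,x'\rangle|^r=o(n^{r-1}).$$

For $X$, the variable $\langle X,X'\rangle^2/n$ is uniformly integrable, while $|\langle X,X'\rangle|/n$ is bounded and tends to zero in probability. For $G$, the inner product is conditionally a Gaussian chaos of order two with variance at most $c_0nb_n$. Its $r$th absolute moment is therefore $O((nb_n)^{r/2})$.

Let $A$ be a deterministic tensor of order $r$, and let $a(x)$ be the sign of $\langle A,x^{\otimes r}\rangle$. Then

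$$\mathbb E|\langle A,x^{\otimes r}\rangle|=\langle A,\mathbb E[a(x)x^{\otimes r}]\rangle\le\|A\|_F\big(\mathbb E|\langle x,x'\rangle|^r\big)^{1/2}=\|A\|_F\,o(n^{(r-1)/2}).\tag{8}$$

Next, shifting $B$ by a vector of length at most $K$ changes its law by a density with $L^2$ norm at most $e^{K^2/2}$. Also $\mathbb E\|x\|^2/s\le c_0/\kappa$. So for any real function $\zeta$, any $|t|\le1$ and any $K,\varepsilon>0$,

$$\mathbb P\big(|\zeta(V,B+tx/\sqrt s,x)|>\varepsilon\big)\le\frac{c_0}{\kappa K^2}+\frac{e^{K^2/2}}{\varepsilon}\big(\mathbb E\,\zeta(V,B,x)^2\big)^{1/2}.\tag{9}$$

*Step (iv): Compare the Laplace transforms.* Treating $x$ as fixed, define

$$\mathcal L_x(z)=\mathbb E\big[e^{z\langle V-\mu(U),x\rangle}\mid U\big].$$

Tilting the conditional law by $e^{t\langle v,x\rangle}$ is the same as shifting $U$ by $tx/\sqrt s$. Therefore

$$\psi_x(t):=\frac d{dt}\log\mathcal L_x(t)=\langle M(B+tx/\sqrt s)-M(B),x\rangle.$$

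Fix $t\in[-1,1]$. With $M_k$ in place of $M$, Taylor's formula turns the right side into

$$\sum_{j=1}^k\frac{t^j}{j!\,s^{j/2}}\big\langle\nabla^jM_k(B),x^{\otimes(j+1)}\big\rangle.$$

The tensors here are independent of $(X,G)$. By (7) and (8), the terms with $j\ge2$ tend to zero in $L^1$. The term with $j=1$ is $t\,x^\top Ax$, where $A=\nabla M_k(B)/\sqrt s$ satisfies $\mathbb E\|A\|_F=O(n^{-1/2})$. Both $X^\top AX$ and $G^\top AG$ differ from $\operatorname{tr}(AS(X))$ by $o(1)$ in $L^1$. For $X$ this is Lemma 7. For $G$, the conditional variance is at most $2b_n^2\|A\|_F^2$.

To restore $M$, apply (9) to $\zeta=\langle(M-M_k)(B),x\rangle$. Its second moment is at most $2c^2/k$, because $\mathbb E[xx^\top]\preceq I$. Let $n\to\infty$, then $k\to\infty$, then $K\to\infty$. We obtain

$$\psi_X(t)-\psi_G(t)\to0\quad\text{in probability, for each }t\in[-1,1].$$

Applying (9) to $\zeta=\langle M(B),x\rangle$ shows that the four variables $\psi_X(\pm1),\psi_G(\pm1)$ are tight. Consider the event that all four have absolute value at most a constant $D$. Each $\psi_x$ is nondecreasing, so on this event it is bounded by $D$ on $[-1,1]$. By dominated convergence, $\int_{-1}^1|\psi_X-\psi_G|\,dt\to0$ in probability on this event. Hence so does $\sup_{[-1,1]}|\mathcal L_X-\mathcal L_G|$.

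On the same event, $\mathcal L_X-\mathcal L_G$ is analytic and bounded by $2e^D$ in the strip $|\operatorname{Re}z|<1$. By Vitali's theorem, any sequence of such functions that tends to zero on $(-1,1)$ also tends to zero at $z=\mathrm i$. Letting $D\to\infty$, and using $|\mathcal L_x(\mathrm i)|\le1$, we get $\mathbb E|\mathcal L_X(\mathrm i)-\mathcal L_G(\mathrm i)|\to0$.

Finally, $\varphi(x)=\mathbb E_U[e^{\mathrm i\langle\mu(U),x\rangle}\mathcal L_x(\mathrm i)]$. By (6),

$$\mathbb E|\varphi(X)-\varphi(G)|\le\mathbb E|\langle\mu(U),X\rangle|+\mathbb E|\langle\mu(U),G\rangle|+o(1)\le6\eta+o(1).$$

Since $\eta$ is arbitrary, the theorem follows. ∎

**Lemma 11.** *Fix $r$. Let $V^1,\dots,V^r$ be diffuse and let $\zeta$ be a uniformly bounded random variable, with $(V^1,\dots,V^r,\zeta)$ independent of $(X,Y,G)$. Let $f(\cdot\,;X,Y):\mathbb R^r\to\mathbb R$ be bounded and Lipschitz, uniformly in $n$ and $(X,Y)$. Then*

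$$\mathbb E\big[\zeta f\big((\langle V^j,X\rangle)_j;X,Y\big)\big]-\mathbb E\big[\zeta f\big((\langle V^j,G\rangle)_j;X,Y\big)\big]\to0.$$

*Proof.* By linearity, we may assume that $\zeta$ lies between two positive constants. Tilting the law of $(V^j)_j$ by $\zeta$ preserves diffuseness, so we may take $\zeta=1$.

Multiply $f$ by a 1-Lipschitz, compactly supported cutoff in $[0,1]$ that equals one on the ball of radius $K$. Then convolve with $N(0,\varepsilon^2I_r)$. The arguments of $f$ have bounded second moments, so each expectation changes by $O(K^{-2}+\varepsilon)$. The Fourier transform of the new function is bounded by $C_Ke^{-\varepsilon^2\|t\|^2/2}$. Up to a constant factor, the difference is now at most

$$\int e^{-\varepsilon^2\|t\|^2/2}\,\mathbb E|\varphi_t(X)-\varphi_t(G)|\,dt,$$

where $\varphi_t$ is the characteristic function of $\sum_jt_jV^j$. For fixed $t$, this vector is diffuse by a union bound. Theorem 8 and dominated convergence finish the proof. ∎

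## Appendix C. Replacement of the Data

**Proof of Proposition 9.** Choose constants $\beta,\gamma>0$ with $\gamma n+\beta^{-1}\log|\mathcal T|\le\varepsilon n$. For a function $H$ on $\mathcal T$, define

$$F(H,m)=\frac1\beta\log\sum_{w\in\mathcal T}\exp\big(\beta H(w)-\beta\gamma n\|w-m\|^2\big).$$

*Step (i): Choice of the centers.* Once $m_1,\dots,m_k$ have been chosen, put

$$H_k=\sum_{i\le k}a_i^{m_i}+\sum_{i>k}a_i,\qquad\Phi_k(m)=\mathbb EF(H_k,m).$$

If a block starts at $k+1$, take its center $m$ to maximize $\Phi_k$ over $\mathbb R^p$. A maximizer exists in the unit ball, because $\Phi_k$ is continuous and projecting $m$ onto that ball does not increase any $\|w-m\|$.

Fix $i$ in this block, and let $H=H_{i-1}-a_i=H_i-a_i^m$. This function is independent of $(X_i,Y_i,G_i)$. All summands lie in $[-1,1]$, so $|H-H_k|\le2N$. Consequently,

$$\mathbb E[F(H,m')-F(H,m)]\le4N\quad\text{for every }m'\in\mathbb R^p.\tag{10}$$

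Let $\nu$ be the random probability measure on $\mathcal T$ with weights proportional to $\exp(\beta H(w)-\beta\gamma n\|w-m\|^2)$. Given $H$, draw $w^1,w^2,\dots$ independently from $\nu$.

*Step (ii): The vectors $w^j-m$ are diffuse.* For $\|e\|\le1$ and $\eta>0$, put $m'=m+\eta e$. If $\langle w-m,e\rangle>\eta$, then $\|w-m\|^2-\|w-m'\|^2>\eta^2$. Hence

$$\nu\{\langle w-m,e\rangle>\eta\}\le\exp\big(\beta[F(H,m')-F(H,m)]-\beta\gamma n\eta^2\big).$$

Changing one triple $(X_j,Y_j,G_j)$ changes $F(H,m')-F(H,m)$ by at most 2. Its mean is at most $4N=o(n)$ by (10). McDiarmid's inequality gives, for large $n$,

$$\mathbb P(\langle w^1-m,e\rangle>\eta)\le e^{-\gamma^2\eta^4n/32}+e^{-\beta\gamma\eta^2n/2}.$$

This is uniform in $e$ and $i$. Thus $V^j=w^j-m$ is diffuse along every sequence of indices $i=i_n$, and the limits below are uniform in $i$.

*Step (iii): One replacement.* Writing $\nu(\cdot)$ for integration against $\nu$, we have

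$$\beta[\Phi_i(m)-\Phi_{i-1}(m)]=\mathbb E\log\nu(e^{\beta a_i^m})-\mathbb E\log\nu(e^{\beta a_i}).\tag{11}$$

Apply Lemma 11 with $r=1$, with $\zeta$ the sign of $L_\lambda(w^1)-L^m_\lambda(w^1)$, and with $f(z;X,Y)=\ell_\lambda(\langle m,X\rangle+z,Y)$. It gives

$$\mathbb E|L_\lambda(w^1)-L_\lambda^m(w^1)|\to0.\tag{12}$$

For fixed $r$, apply it again with

$$\zeta=\exp\Big(\beta\sum_{j\le r}L_\lambda(w^j)\Big),\qquad f(z;X,Y)=\exp\Big(-\beta\sum_{j\le r}\ell(\langle m,X\rangle+z_j,Y)\Big).$$

The first expectation in the lemma is $\mathbb E[\nu(e^{\beta a_i})^r]$. By (12), the second is $\mathbb E[\nu(e^{\beta a_i^m})^r]+o(1)$. Both integrals lie in $[e^{-\beta},e^\beta]$, where the logarithm is a uniform limit of polynomials. So (11) tends to zero.

*Step (iv): Summation.* For a block $\{k+1,\dots,k'\}$ with center $m$,

$$\sup\Phi_k=\Phi_k(m)\le\Phi_{k'}(m)+(k'-k)\,o(1)\le\sup\Phi_{k'}+(k'-k)\,o(1).$$

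Summing over the blocks gives $\sup\Phi_0\le\sup\Phi_n+o(n)$. It remains to note that

$$\sup\Phi_0\ge\Phi_0(0)\ge\mathbb E\max H_0-\gamma n,\qquad\sup\Phi_n\le\mathbb E\max H_n+\beta^{-1}\log|\mathcal T|.\qquad∎$$

## Appendix D. Bound for the Gaussian Model

We use Gordon's inequality in the following form (Gordon, 1985; see also Thrampoulidis et al., 2015). Let $\mathbf G\in\mathbb R^{k\times p}$, $g\in\mathbb R^k$, $h\in\mathbb R^p$ and $g_0\in\mathbb R$ be independent with standard normal entries. Let $s$ and $u\in\mathbb R^k$ range over compact sets, and let $v(s)\in\mathbb R^p$ and $\Psi(s,u)$ be continuous. Then

$$\mathbb E\min_s\max_u\big\{\langle u,\mathbf Gv\rangle+g_0\|u\|\|v\|+\Psi\big\}\ge\mathbb E\min_s\max_u\big\{\|v\|\langle g,u\rangle+\|u\|\langle h,v\rangle+\Psi\big\}.\tag{13}$$

The next lemma is a version in expectation of the argument of Zhou et al. (2022).

**Lemma 12.** *Let $H:\mathcal T\to\mathbb R$ and $v:\mathcal T\to\mathbb R^p$ be deterministic, with $\|v\|\le D$. Let $f_1,\dots,f_k$ be bounded $c_0$-Lipschitz functions with envelopes $f_{i,\lambda}$. Then*

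$$\mathbb E\max_w\Big\{H-\sum_if_i((\mathbf Gv)_i)\Big\}\le\mathbb E\max_w\Big\{H-\sum_if_{i,\lambda}(\|v\|g_i)+\lambda\langle h,v\rangle^2\Big\}+c_0D\sqrt k.$$

*Proof.* Put $r=c_0\sqrt k$, so that $f(z)=\sum_if_i(z_i)$ is $r$-Lipschitz on $\mathbb R^k$. Apply (13) with $s=(w,z)$, $\|u\|\le r$ and $\Psi=f(z)-\langle u,z\rangle-H(w)$. Monotone convergence over increasing balls lets $z$ range over all of $\mathbb R^k$.

Choosing $z=\mathbf Gv$ bounds the left side of (13) by $\mathbb E\min_w\{f(\mathbf Gv)-H\}+rD$. On the right side, the maximum over $u$ is

$$f(z)-H+r\big(\big\|\|v\|g-z\big\|+\langle h,v\rangle\big)_+.$$

Let $z'$ be the projection of $z$ onto the ball with center $\|v\|g$ and radius $|\langle h,v\rangle|$. The last display is at least $f(z)-H+r\|z-z'\|\ge f(z')-H$. By the definition of the envelope, $f(z')\ge\sum_if_{i,\lambda}(\|v\|g_i)-\lambda\langle h,v\rangle^2$. Changing signs gives the claim. ∎

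**Proof of Proposition 10.** Index the pairs (block, cell) by $q=1,\dots,Q$, where $Q\le Nb_n$. Let $m_{(q)}$ and $S_q$ be the center and second moment matrix of the pair $q$, and let $I_q$ be the set of observations belonging to it. Then $\|w-m_{(q)}\|_{S_q}\le2\sqrt{b_n}$ and $\sum_q\sqrt{|I_q|}\le\sqrt{nQ}$.

Condition on all $(X_i,Y_i)$. Apply Lemma 12 to each group in turn, with $v=S_q^{1/2}(w-m_{(q)})$ and $f_i(z)=\ell(\langle m_{(q)},X_i\rangle+z,Y_i)$, conditioning also on the Gaussian variables of the other groups. The errors sum to at most $2c_0\sqrt{b_nnQ}=o(n)$. Therefore

$$\mathbb E\max_w\sum_ia_i^{m_i}(w)\le E_1+\lambda E_2+o(n),$$

where the vectors $h_q\sim N(0,S_q)$ are independent and

$$E_1=\mathbb E\max_w\sum_i\Big\{L_\lambda^{m_i}(w)-\ell_\lambda\big(\langle m_i,X_i\rangle+\|w-m_i\|_{S(X_i)}\,g_i,Y_i\big)\Big\},$$

$$E_2=\mathbb E\max_w\sum_q\langle h_q,w-m_{(q)}\rangle^2.$$

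The summands in $E_1$ are independent and centered. Symmetrization, contraction and the symmetry of the $g_i$ give

$$E_1\le2c_0\,\mathbb E\max_w\sum_q\|w-m_{(q)}\|_{S_q}\sum_{i\in I_q}g_i\le4c_0\sqrt{b_nnQ}=o(n).$$

For a unit vector $\alpha\in\mathbb R^Q$, put $Z(\alpha)=\max_w\langle\sum_q\alpha_qh_q,w\rangle$. Since $\mathbb E\sum_q\langle h_q,m_{(q)}\rangle^2\le b_nQ$, the triangle inequality gives

$$\sqrt{E_2}\le\big\|\sup_\alpha Z(\alpha)\big\|_{L^2}+\sqrt{b_nQ}.$$

The covariance $\sum_q\alpha_q^2S_q$ equals $\mathbb E[f(X)XX^\top]$ for

$$f(X)=\sum_q\alpha_q^2\,\frac{\mathbf 1\{X\in\text{cell of }q\}}{\mathbb P(X\in\text{cell of }q)}.$$

This $f$ has mean one and is at most $b_n$. Thus $\mathbb EZ(\alpha)\le W_{b_n}(\mathcal K)$. Also, $Z(\alpha)$ is a $\sqrt{b_n}$-Lipschitz function of a standard Gaussian vector.

Take a $1/n$-net of the unit sphere of $\mathbb R^Q$ with at most $(3n)^Q$ points. By sublinearity, the maximum of $Z$ over the net is at least $(1-1/n)\sup Z$. Gaussian concentration and a union bound give

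$$\big\|\sup_\alpha Z(\alpha)\big\|_{L^2}\le(1-1/n)^{-1}\Big(W_{b_n}(\mathcal K)+O\big(\sqrt{b_nQ\log n}\big)\Big).$$

Under (N), $W_{b_n}(\mathcal K)\le\sqrt{c_0n}$. Hence $E_2\le W_{b_n}(\mathcal K)^2+o(n)$. ∎

## Appendix E. Proofs of the Uniform Bounds

**Reduction to bounded Lipschitz losses.** We have $\ell_\lambda(z,y)\le\ell(0,y)+\lambda z^2$. So in Theorems 1 and 3, the variables $\ell_\lambda(\langle\theta,X\rangle,Y)$ are uniformly integrable and $L_\lambda$ is bounded. We may therefore assume that the complexity term, $W_{b_n}^2/n$ or $\rho^2\|P\theta\|^2/n$, is bounded, since otherwise the inequality is trivial.

For constants $M>0$ and $\Lambda>\lambda$, let $\bar\ell=\ell_\Lambda\wedge M\le\ell$. The function $\sqrt{\ell_\Lambda}$ is an infimum of $\sqrt\Lambda$-Lipschitz functions, so $\bar\ell$ is bounded and Lipschitz. Moreover, $\bar\ell_{\lambda'}=\ell_\lambda\wedge M$ when $1/\lambda'=1/\lambda-1/\Lambda$. The result for $(\bar\ell,\lambda')$ implies the result for $(\ell,\lambda)$ on letting $M,\Lambda\to\infty$.

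**Proof of Theorem 1.** Restrict to the range of $\Sigma$ and change coordinates so that $\Sigma=I$. After rescaling $\theta$, $\ell$ and $\lambda$, the set $\mathcal K$ lies in the unit ball, and $\ell$ is Lipschitz with values in $[0,1]$. By McDiarmid's inequality, it suffices to bound $\mathbb E\sup_{\mathcal K}(L_\lambda-\hat L)$.

Replace $X$ by $X\mathbf 1\{\|X\|^2\le c_0n\}$, where $c_0$ is a large constant. This changes the expectation by at most $2p/(c_0n)$. It does not increase $W_b$, because it decreases every reweighted covariance. Conditioning on $X'$ and using Assumption 1 shows that $\langle X,X'\rangle^2/n$ is now uniformly integrable. So (N) holds.

Let $\mathcal T\subset\mathcal K$ be an $\varepsilon$-net with $\log|\mathcal T|\le p\log(3/\varepsilon)$. Symmetrization and contraction give

$$\mathbb E\sup_{\|e\|\le1}\frac1n\sum_i|\langle e,X_i\rangle|\le1+2\sqrt{c_0}.$$

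Passing from $\mathcal K$ to $\mathcal T$ thus costs at most $c_0\varepsilon(2+2\sqrt{c_0})$. Propositions 9 and 10 give

$$\mathbb E\max_{\mathcal T}(L_\lambda-\hat L)\le\lambda W_{b_n}(\mathcal K)^2/n+\varepsilon+o(1).$$

Let $n\to\infty$, then $\varepsilon\to0$, then $c_0\to\infty$. ∎

**Proof of Corollary 2.** For all $t$,

$$\ell(z,y)\le\big(\sqrt{\ell(t,y)}+|t-z|\big)^2\le(1+1/\lambda)\big(\ell(t,y)+\lambda(t-z)^2\big).$$

Hence $L\le(1+1/\lambda)L_\lambda$, and $L$ is bounded on $\mathcal K$. Put $a=\sqrt{\hat L(\theta)}$ and $d=W_{b_n}(\mathcal K)/\sqrt n$. Only bounded values of $(a,d)$ need to be considered. For any fixed finite set of values of $\lambda$, Theorem 1 gives, uniformly on $\mathcal K$,

$$L(\theta)\le\min_\lambda\{(1+1/\lambda)a^2+(1+\lambda)d^2\}+o_P(1).$$

The infimum over all $\lambda>0$ is $(a+d)^2$. By compactness, finite sets of $\lambda$ approximate it uniformly for bounded $(a,d)$. ∎

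**Proof of Theorem 3.** It suffices to treat deterministic $\rho$. Indeed, let $\rho_0\ge0$ be the least number with $\mathbb P(\|PX\|>\rho_0)\le n^{-1/2}$. Then $\mathbb P(\max_i\|PX_i\|<\rho_0)\le(1-n^{-1/2})^n\to0$.

Take the loss bounded and Lipschitz, and fix $\varepsilon\in(0,1)$. The constants $c_1,c_2,c_3$ below do not depend on $\varepsilon$.

*Step (i): Change of norm.* Put

$$J=\rho^2P/n+\varepsilon\Sigma,\qquad w=J^{1/2}\theta,\qquad\tilde X=(J^+)^{1/2}X.$$

Then $\langle w,\tilde X\rangle=\langle\theta,X\rangle$ almost surely, and $\mathbb E[\tilde X\tilde X^\top]\preceq I/\varepsilon$. For the relevant $\theta$,

$$\|w\|^2\le\rho^2\|P\theta\|^2/n+\varepsilon c^2\le c_1^2.$$

Let $k=p-\operatorname{rank}P$ and $J_t=J+tI$ for $t>0$. Block inversion gives $J_t^{-1}=(PJ_tP)^++D_t$, where $0\preceq D_t\preceq J_t^{-1}$ and $\operatorname{rank}D_t\le k$. If $\|PX\|\le\rho$, then $X^\top(PJ_tP)^+X\le n$. Also $\Sigma^{1/2}D_t\Sigma^{1/2}\preceq I/\varepsilon$, so $\mathbb E[X^\top D_tX]\le k/\varepsilon$. Markov's inequality and the limit $t\downarrow0$ give

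$$\mathbb P\big(\|\tilde X\|^2>(1+\varepsilon)n\big)\le\mathbb P(\|PX\|>\rho)+\frac k{\varepsilon^2n}\to0.$$

Set $\tilde X=0$ on this event. Both risks change by $o_P(1)$, uniformly in $w$. Writing the risks in terms of $(w,\tilde X)$, the supremum in the theorem is at most $\Delta+\lambda\varepsilon c^2+o_P(1)$, where

$$\Delta=\max_{\|w\|\le c_1}\{L_\lambda(w)-\hat L(w)-\lambda\|w\|^2\}.$$

*Step (ii): Random projection.* Let $d=\lceil n/\varepsilon^2\rceil$. Let $A\in\mathbb R^{d\times p}$ have independent $N(0,1/d)$ entries, independent of the data. For fixed $w$ and $x$,

$$\mathbb E(\langle Aw,Ax\rangle-\langle w,x\rangle)^2\le2\|w\|^2\|x\|^2/d.\tag{14}$$

Let $\hat w$ be a measurable maximizer in $\Delta$, and let a superscript $A$ mark risks for the covariate $A\tilde X$. Since $A$ is independent of $\hat w$ and the data, (14) gives $\|A\hat w\|\le2c_1$ with probability tending to one, and

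$$\Delta\le L_\lambda^A(A\hat w)-\hat L^A(A\hat w)-\lambda\|A\hat w\|^2+\zeta,\qquad\mathbb E|\zeta|\le c_2\varepsilon+o(1).\tag{15}$$

Let $\tilde\Sigma=\mathbb E[\tilde X\tilde X^\top]$. The standard norm bound for Gaussian matrices gives $\|A\tilde\Sigma^{1/2}\|_{\rm op}\le\varepsilon^{-1/2}+(2n/d)^{1/2}+o_P(1)$. By (14), $\mathbb P(\|A\tilde X\|^2>(1+2\varepsilon)n\mid A)\to0$ in probability.

Consider any deterministic sequence of matrices for which this operator norm is bounded and this probability tends to zero. Set $A\tilde X=0$ when its squared norm exceeds $(1+2\varepsilon)n$, at a cost of $o_P(1)$. The resulting vector satisfies Assumption 1 and has dimension $O(n)$. Theorem 1 applies to each ball of fixed radius $r$, whose squared reweighted width is at most $(1+2\varepsilon)nr^2$. Using a finite grid of values of $r^2$ with spacing $\varepsilon$, we get

$$\sup_{\|v\|\le2c_1}\{L_\lambda^A(v)-\hat L^A(v)-\lambda\|v\|^2\}\le c_3\varepsilon+o_P(1).$$

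By independence, this also holds for the random matrix $A$. Combine it with (15), apply Markov's inequality to $\zeta$, and let $\varepsilon\to0$. This proves the first assertion. The second follows as in Corollary 2. ∎

**Proof of Corollary 4.** Apply the second assertion of Theorem 3 to the covariate $(X,Y)$, the loss $z^2$ and the projection $P\oplus0$. If $L(\theta)>0$, evaluate it at $(\theta,-1)/\sqrt{L(\theta)}$, which has population risk one. Uniformly in $\theta$, this gives

$$1-o_P(1)\le\Big(\sqrt{\hat L(\theta)}+\rho\|P\theta\|/\sqrt n\Big)\Big/\sqrt{L(\theta)}.$$

The case $L(\theta)=0$ is trivial. ∎

## Appendix F. Benign Overfitting

**Proof of Theorem 6.** *Step (i): Covariance splitting.* Let $\delta=(n/R(\Xi_z))^{1/4}\to0$. At most $n\delta^2$ eigenvalues of $\Xi_z$ exceed $\delta T/n$. Let $I-P$ project onto the span of their eigenvectors and the range of $\Sigma_u$. Its rank $k$ is $o(n)$, and

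$$PX=P\Pi_0Z,\qquad\|P\Xi_zP\|_{\rm op}\le\delta T/n,\qquad\operatorname{tr}((I-P)\Xi_z)\le\sqrt{k\operatorname{tr}(\Xi_z^2)}=o(T).$$

Hence $\|PX\|^2/T\to1$ in probability. Choose $\eta\to0$ so that the indicator $\chi$ of the event $\big|\|PX\|^2/T-1\big|\le\eta$ satisfies $\mathbb E\chi\to1$.

*Step (ii): Norm of the estimator.* Let $e=Y-\langle\theta_*,X\rangle$. By (3) and (4), $\mathbb Ee^2=\tilde\sigma^2+o(1)$. Put $v=T^{-1}\sum_i\chi_ie_iPX_i$. Cauchy–Schwarz gives $\|\mathbb E[\chi ePX]\|^2\le(\delta T/n)\mathbb Ee^2$. Therefore

$$\mathbb E\|v\|^2\le(1+\eta+\delta)\frac nT\,\mathbb Ee^2.\tag{16}$$

Let $v_{-j}$ omit the $j$th summand. It obeys the same bound. The residual of $\theta_*+v$ at observation $j$ is

$$e_j\big(1-\chi_j\|PX_j\|^2/T\big)-\langle v_{-j},PX_j\rangle.$$

The first term has mean square at most $\eta^2\mathbb Ee^2+\mathbb E[e^2(1-\chi)]$, which tends to zero by Assumption 1. By independence, the second has mean square at most $(\delta T/n)\mathbb E\|v_{-j}\|^2=O(\delta)$. So $\hat L(\theta_*+v)=o_P(1)$.

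With probability tending to one, there is an exact interpolator whose distance from $\theta_*+v$ is at most

$$\big(n\hat L(\theta_*+v)/\lambda_{\min}(\mathbf X\mathbf X^\top)\big)^{1/2}=o_P\big(\sqrt{n/T}\big).$$

Put $D=\sqrt{T/n}\,\|v\|$. By (4) and (16),

$$\sqrt{T/n}\,\|\hat\theta\|\le D+o_P(1),\qquad\mathbb ED^2\le\tilde\sigma^2+o(1).$$

*Step (iii): Conclusion.* Corollary 4 with $\rho^2=(1+\eta)T$, together with (3), gives

$$0\le\|\hat\theta-\theta_0\|_{\Xi_z}^2\le D^2-\tilde\sigma^2+o_P(1).$$

Thus the bounded variable $(\tilde\sigma^2-D^2)_+$ tends to zero in probability, and hence in mean. It follows that

$$\mathbb E(D^2-\tilde\sigma^2)_+=\mathbb ED^2-\tilde\sigma^2+\mathbb E(\tilde\sigma^2-D^2)_+\to0,$$

which proves the theorem. ∎
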